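\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand\npf{\mbox{ }\hfill$\Box$\vskip6pt}

\begin{document}

\title{Equitable coloring of $k$-uniform hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A vertex coloring of a hypergraph is {\em strong} if every color occurs in every edge, and a strong
coloring is {\em equitable} if the sizes of its classes differ by at most one. Yuster proved that, for
$a \geq 1$, a $k$-uniform hypergraph of maximum degree at most $k^a$ has an equitable coloring with
$(1-o_k(1))\frac{k}{a\ln k}$ colors, and that this is asymptotically best possible. We give short proofs
of both statements. The coloring comes from one partition lemma, applied twice. The lemma needs only the
symmetric Lov\'asz Local Lemma, in a probability space where the color classes are balanced in every
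outcome.\\
{\bf AMS classification code:} 05C15
\end{abstract}

\section{Introduction}
Our hypergraphs are finite and have at least one edge. Edges may be repeated, and degrees count
repetitions. A partition of an $n$-set into $r$ parts is {\em equitable} if all parts have size
$\lfloor n/r \rfloor$ or $\lceil n/r \rceil$. A {\em vertex cover} of a hypergraph $H$ is a set of
vertices that meets all the edges, and a {\em strong coloring} is a partition of the vertex set into
vertex covers. We write $c(H)$ for the largest number of parts in a strong coloring, and $ec(H)$ for the
largest number of parts in a strong coloring that is also equitable. Thus $ec(H) \leq c(H)$.
The purpose of this note is to give a simple proof of the following theorem of Yuster \cite{Yu}.
\begin{theo}
\label{t1}
Fix $a \geq 1$. Every $k$-uniform hypergraph $H$ of maximum degree at most $k^a$ satisfies
$$
ec(H) \geq (1-o_k(1))\frac{k}{a \ln k}.
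$$
On the other hand, there are $k$-uniform hypergraphs $H$ of maximum degree at most $k^a$ for which
$c(H) \leq (1+o_k(1))\frac{k}{a \ln k}$.
\end{theo}
The proof in \cite{Yu} builds a partial coloring by applying the nonsymmetric Local Lemma to four
families of events. It then completes the coloring by another application of the Local Lemma, and
finally dissolves some classes in order to balance the rest. Hypergraphs with few vertices need a
separate argument. We know of no other proof of the bound on $ec(H)$.

More is known when the class sizes are unrestricted. Feige, Halld\'orsson, Kortsarz and Srinivasan
\cite{FHKS} obtained the corresponding bound for partitions of a graph into dominating sets, by taking a
coarse random partition and then refining it. Bollob\'as, Pritchard, Rothvo{\ss} and Scott \cite{BPRS}
proved that $c(H) \geq k/(\ln \Delta+O(\ln\ln \Delta))$ when the maximum degree is $\Delta$. They halve
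the hypergraph repeatedly, sum the losses over all rounds, and color the resulting pieces by a separate
application of the Local Lemma. Neither result gives an equitable partition.

From \cite{FHKS,BPRS} we take the idea of making the edges small before coloring. We combine it with the
familiar device of randomizing inside fixed blocks of vertices (used with pairs, for example, in
\cite{Al2}). Our observation is that rotating the colors inside blocks costs nothing in the relevant tail
bound, however the edges meet the blocks. It only enlarges the dependency degree by a factor of at most
the edge size, and making the edges small removes this loss as well. A single lemma, with one family of
bad events, then performs both the splitting and the coloring, and it gives exact equitability for free.
No vertex is left uncolored or recolored, and there is no case distinction.

Section 2 proves the lower bound. Section 3 proves the upper bound, which for $a=1$ goes back to Alon
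\cite{Al1}. Two by-products are recorded in Section 4.

\section{Proof of the main result}
The only result we quote is the symmetric Local Lemma \cite{ErLo}, in the form given in \cite{AlSp}.
\begin{lemma}[The Local Lemma]
\label{l21}
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of
all but at most $d$ of the other events. If $ep(d+1) \leq 1$, then with positive probability none of the
events occurs.
\end{lemma}
We use it to prove the following partition lemma.
\begin{lemma}
\label{l22}
Let $H$ be a $k$-uniform hypergraph of maximum degree at most $\Delta$, let $0<x<1$, and let $r$ be an
integer with
$$
1 \leq r \leq \frac{x^2k}{\ln(ek^3\Delta)}.
$$
Then the vertex set of $H$ has an equitable partition into $r$ parts, each of which contains more than
$(1-x)^2k/r$ vertices of every edge.
\end{lemma}
{\bf Proof:}\,
Divide the vertices arbitrarily into blocks of size $r$ and at most one smaller block, and order each
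block. Independently for each block $B$, choose $z_B \in \mathbb{Z}_r$ uniformly at random and give the
$i$th vertex of $B$ the color $i+z_B \pmod r$. A color occurs exactly once in each full block and at most
once in the smaller block, so the color classes always form an equitable partition.

Fix an edge $f$ and a color $c$. Let $X$ be the number of vertices of $f$ with color $c$, and put
$\mu=k/r$. A block $B$ contributes $1$ to $X$ with probability $|f \cap B|/r$, and contributes $0$
otherwise. The blocks are independent, so
$$
E\left[(1-x)^X\right]=\prod_B\left(1-\frac{x|f \cap B|}{r}\right) \leq e^{-x\mu}.
$$
Let $A_{f,c}$ be the event that $X \leq (1-x)^2\mu$. Since
$1-x=(1+\frac{x}{1-x})^{-1} \geq e^{-x/(1-x)}$, this event implies $(1-x)^X \geq e^{-x(1-x)\mu}$.
By Markov's inequality,
$$
\Pr[A_{f,c}] \leq e^{-x\mu+x(1-x)\mu}=e^{-x^2\mu} \leq \frac{1}{ek^3\Delta}.
$$

The event $A_{f,c}$ is determined by the values $z_B$ of the blocks that meet $f$. These blocks contain at
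most $kr$ vertices, and so they meet at most $kr\Delta$ edges, including $f$. The event is mutually
independent of the events belonging to all remaining edges. As each edge has $r \leq k$ events, Lemma
\ref{l21} applies with $d+1 \leq kr^2\Delta \leq k^3\Delta$. An outcome in which no $A_{f,c}$ occurs gives
the required partition. \npf

With $x$ close to $1$, the lemma already gives an equitable strong coloring with about
$k/\ln(k^3\Delta)$ colors. To make the factor $k^3$ harmless, we first use the lemma with $x$ close to
$0$, which cuts the edges down to logarithmic size.

\vskip6pt
\noindent
{\bf Proof of the lower bound in Theorem \ref{t1}:}\,
Let $H$ have $n$ vertices and put $\Delta=k^a$. Fix $0<\epsilon<1/4$, let $k$ be large in terms of $a$ and
$\epsilon$, and define
$$
r=\left\lfloor \frac{\epsilon^2k}{\ln(ek^3\Delta)} \right\rfloor, \qquad
m=\left\lceil \frac{(1-\epsilon)^2k}{r} \right\rceil, \qquad
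s=\left\lfloor \frac{(1-\epsilon)^2m}{\ln(em^3\Delta)} \right\rfloor.
$$
Then $1 \leq r \leq \epsilon^2k/\ln\Delta$ and $m=O_\epsilon(\ln \Delta)$. Consequently
$\ln(em^3\Delta)=(1+o_k(1))\ln\Delta$, and
\begin{equation}
\label{e1}
rs \geq \frac{(1-\epsilon)^4k}{\ln(em^3\Delta)}-r
\geq \left((1-\epsilon)^4-\epsilon^2-o_k(1)\right)\frac{k}{\ln\Delta}
\geq (1-4\epsilon)\frac{k}{a\ln k}.
\end{equation}
In particular, $s \geq 1$.

\paragraph{First Phase.}
Apply Lemma \ref{l22} to $H$ with $x=\epsilon$. It gives an equitable partition $V_1,\ldots,V_r$ with
$|f \cap V_i| \geq m$ for every edge $f$ and every $i$. Form a hypergraph $H_i$ on $V_i$ by selecting one
$m$-subset of $f \cap V_i$ for each edge $f$ of $H$. It is $m$-uniform and has maximum degree at most
$\Delta$.

\paragraph{Second Phase.}
Apply Lemma \ref{l22} to each $H_i$ with $x=1-\epsilon$, and with $m$ and $s$ in place of $k$ and $r$. It
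gives an equitable partition of $V_i$ into $s$ parts. Each of them contains more than $\epsilon^2m/s>0$
vertices of every edge of $H_i$, and is therefore a vertex cover of $H$. We now have a strong coloring of
$H$ with $rs$ parts, whose sizes lie between
$$
\left\lfloor \frac{\lfloor n/r \rfloor}{s} \right\rfloor=\left\lfloor \frac{n}{rs} \right\rfloor
\qquad \mbox{and} \qquad
\left\lceil \frac{\lceil n/r \rceil}{s} \right\rceil=\left\lceil \frac{n}{rs} \right\rceil .
$$
Hence $ec(H) \geq rs$. Since $\epsilon$ can be arbitrarily small, (\ref{e1}) completes the proof. \npf

\section{A random hypergraph construction}
As in \cite{Al1,Yu}, and in Erd\H{o}s's classical construction \cite{Er}, we use random edges to rule out
small vertex covers. We take only $O(k)$ vertices. Then $k^a$ edges in total are enough, and the degree
condition holds automatically.

\vskip6pt
\noindent
{\bf Proof of the upper bound in Theorem \ref{t1}:}\,
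Fix an integer $q \geq 2$, and put
$$
\Delta=k^a, \qquad n=(q+2)k, \qquad t=\lfloor (q-1)\ln\Delta \rfloor.
$$
Let $k$ be large, so that $t \leq k$. Let the edges of $H$ be $\lfloor \Delta \rfloor$ independent,
uniformly random $k$-subsets of $\{1,\ldots,n\}$. One such edge misses a given $t$-set with probability
$$
\frac{\binom{n-k}{t}}{\binom{n}{t}}=\prod_{i=0}^{t-1}\left(1-\frac{k}{n-i}\right)
\geq \left(\frac{q}{q+1}\right)^t \geq e^{-t/q} \geq \Delta^{-1+1/q}.
$$
The expected number of vertex covers of size $t$ is therefore at most
$$
n^t\left(1-\Delta^{-1+1/q}\right)^{\lfloor \Delta \rfloor}
\leq \exp\left(t\ln n-\tfrac12\Delta^{1/q}\right).
$$
This is less than $1$ for large $k$, because $t \ln n=O_q(\ln^2\Delta)$. So some outcome $H$ has no vertex
cover of size $t$, and hence no smaller one. Deleting repeated edges preserves this property. Every part of a
strong coloring of $H$ then has at least $t+1$ vertices, which gives
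$$
c(H) \leq \frac{n}{t+1} \leq \frac{q+2}{q-1}\cdot\frac{k}{a\ln k}.
$$
Since $q$ can be arbitrarily large, the upper bound follows. \npf

\section{Concluding remarks}
\begin{itemize}
\item
Yuster \cite{Yu} states, without giving the details, that heavier computations extend his theorem to
$1 \leq a=a(k)=o(k/\ln k)$. The proofs above cover this range unchanged. The only facts about $\Delta$ that
they use are $\Delta \geq k$ and $\ln\Delta=o(k)$.
\item
The algorithm sketched in \cite{Yu} loses a constant factor in the number of colors. In Lemma \ref{l22} the
events are determined by the independent variables $z_B$, and $d$ bounds the number of other events that share
a variable with a given one. This is the setting of Moser and Tardos \cite{MoTa}, whose resampling algorithm
finds a good outcome after an expected number of steps that is at most linear in the number of events. We
thus obtain an equitable strong coloring with $(1-o_k(1))\frac{k}{a\ln k}$ colors in expected polynomial
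time. For colorings with unrestricted class sizes this was noted in \cite{BPRS}.
\end{itemize}

\end{document}
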